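# All CSP Models below Refusal Testing, and Irrational Models above It

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite observational model of CSP is a congruence determined by finite executions and by the sets of events offered in their stable states. Mestel and Roscoe conjectured that every such model is rational, that is, can be presented by a finite transducer. We refute the conjecture. Continuum many models differ already on finite-state processes with two events, and for some of them refinement between such processes is undecidable. We also show that every irrational model is strictly stronger than refusal testing. Below refusal testing we find all models. They form one infinite chain, whose first nontrivial members are traces, stable failures, and revivals. The revivals model has exactly two immediate successors. The main tool is Valmari's technique of amplifying one identification made by a congruence into all identifications of the same kind.

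**Keywords:** process algebra; CSP; congruence; refusal testing; rational model

## 1. Introduction

A semantics of concurrent systems must decide which differences between processes count. Many choices are in use [3]. In CSP, attention has centred on *finite observational models*. Their observer follows one finite execution at a time and, whenever the process is stable, may see which events it offers. The resulting comparison of processes must be respected by the operators of the language.

Six such models have been studied closely [5, 7, 8]: traces $\mathcal T$, stable failures $\mathcal F$, revivals $\mathcal R$, acceptances $\mathcal A$, refusal testing $\mathcal{RT}$ (going back to [6]), and finite linear observations $\mathcal{FL}$. A model *implies* another if every refinement that holds in the former holds in the latter. It is then also called *stronger* than the other, or *above* it. The model $\mathcal{FL}$ implies all the rest, while $\mathcal A$ and $\mathcal{RT}$ are incomparable.

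Roscoe [7] proved that every nontrivial model is $\mathcal T$, is $\mathcal F$, or implies $\mathcal R$. Further models are known above $\mathcal R$, but to our knowledge no part of the hierarchy there has been listed completely.

Mestel and Roscoe [5] showed how a checker for trace refinement can decide refinement in any *rational* model, meaning one whose observations are computed from those of $\mathcal{FL}$ by a finite transducer. They knew no irrational model and tentatively conjectured that none exists. Their method would then cover the whole hierarchy.

We show that the conjecture is false. The subsets of an infinite set, ordered by inclusion, embed into the hierarchy between $\mathcal{RT}$ and $\mathcal{FL}$ (Theorem 15). All but countably many of the resulting models are irrational, and some have an undecidable refinement problem (Theorem 16). On the other hand, the conjecture holds for every model that is not strictly stronger than $\mathcal{RT}$ (Theorem 13). We also list all models below $\mathcal{RT}$ (Theorem 10), and extend Roscoe's theorem by one more level (Corollary 11).

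The method comes from Valmari's classification of the congruences below CFFD-equivalence [9], continued in [10]. If a congruence fails to preserve some information, then two equivalent processes differ on it. Nothing else is known about this pair. Still, a suitable tester turns the pair into a means of erasing that information from an arbitrary process. Roscoe's proof in [7] also builds contexts around a distinguishing pair. Valmari's region contains no congruence that sees a stable state in the middle of an execution, or the exact set that it offers. We adapt the technique to both. For the counterexample, we bound how far a given identification can be amplified, and find infinitely many identifications none of which yields another.

Some ingredients are standard. Our controllers are contexts viewed as transducers, as in [4] and in the CSP-like operational semantics of [8]. Lemma 3 is a decomposition of observations in the spirit of [2]. Obtaining a continuum from an independent family is familiar from clone theory [11]. We do not claim as new the idea of getting a model by bounding how much is recorded. The point of Theorem 10 is that there are no other models in its region.

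Section 2 gives the definitions, and Section 3 develops the amplification. Sections 4 and 5 treat the well-behaved parts of the hierarchy. Section 6 constructs the irrational models, and Section 7 collects the results.

## 2. Basic Definitions

In this section we define observations and models, and introduce a uniform description of contexts.

### 2.1. Observations and models

Fix a countably infinite set of *events*, not containing the symbols $\tau$, $\bullet$, and $-$. A *process* is a transition system with an initial state and countably many states, whose labels are $\tau$ or come from a finite set of events. It is *over* $\Sigma$ if all its events are in $\Sigma$. A state is *stable* if it has no $\tau$-transition. Its *acceptance* is the set of events on its outgoing transitions.

An *observation* is a sequence
$$o=\langle A_0,a_1,A_1,\dots,a_n,A_n\rangle .$$
Each $a_i$ is an event, each $A_i$ is $\bullet$ or a finite set of events, and $a_{i+1}\in A_i$ whenever $i<n$ and $A_i\ne\bullet$. We write $o(i)=A_i$ and call $a_1\cdots a_n$ the *trace* of $o$. Position $i$ is *stable* if $A_i\neq\bullet$.

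A process $P$ *has* $o$ if some finite path from its initial state has the events $a_1,\dots,a_n$ and satisfies the following. For each stable position $i$, the state from which $a_{i+1}$ is performed (the last state, if $i=n$) is stable and has acceptance $A_i$. The set of observations that $P$ has is $FL(P)$.

A *part* of $o$ is obtained in three steps:

1. Truncate $o$ at some position $i$.
2. If $A_i\ne\bullet$, optionally append $b,\bullet$ for some $b\in A_i$.
3. Replace any of the acceptances by $\bullet$.

A process that has $o$ has all parts of $o$.

Let $P_o$ be the process with states $0,\dots,n,\bot$, initial state $0$, and the following transitions. There is an $a_{i+1}$-transition from $i$ to $i+1$. There is a $\tau$-loop at $\bot$ and at each $i$ with $A_i=\bullet$. If $A_i\neq\bullet$, there is a $b$-transition from $i$ to $\bot$ for every $b\in A_i$. Then $FL(P_o)$ is precisely the set of parts of $o$, so
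$$FL(P)=\bigcup_{o\in FL(P)}FL(P_o). \tag{1}$$
In particular, every process has the same observations as a countable internal choice of finite CSP processes.

A *test* is a set of observations. A process *passes* a test if it has an observation in it. A set of tests induces a preorder: $P\le Q$ if $Q$ passes every test in the set that $P$ passes. (In CSP notation this is $Q\sqsubseteq P$.)

> *A **model** is a preorder induced by a set of tests that is a precongruence for prefix, internal, external and sliding choice, parallel composition, hiding, relational renaming, throw, and interrupt.*

As in the basic definitions of [5], termination is left out and priority is not among the operators. Recursion needs no separate condition [5].

In [5], a model is given by a relation from observations to abstract values, and our tests are the preimages of these values. Requiring a congruence, as is done there, is the same as requiring a precongruence. Indeed, $P\le Q$ holds exactly when $P\sqcap Q$ is equivalent to $Q$, and the operators are monotone for inclusion of observations.

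Our tests do not depend on an ambient alphabet. Hence every model in our sense is a model in the sense of [5], which is what the counterexample needs. Our positive results use auxiliary events. They apply to the models of [5] under the usual convention that enlarging the alphabet does not change the comparison of two given processes.

Given a model $\le$, define
$$Cl(Q):=\{o\mid P_o\le Q\}.$$

**Lemma 1.** *The set $Cl(Q)$ includes $FL(Q)$ and contains all parts of its members. We have $P\le Q$ if and only if $FL(P)\subseteq Cl(Q)$.*

*Proof.* Inclusion of observations implies $\le$, which gives the first claim. By (1), $P$ passes a test if and only if $P_o$ does for some $o\in FL(P)$. This gives the second. ∎

Write $o'\preceq o$ if $o'$ and $o$ have the same trace and the same stable positions, and $o'(i)\subseteq o(i)$ at these positions. A process *matches* $o$ if it has some $o'\preceq o$. Over a finite alphabet, an upper bound on an acceptance carries the same information as a refusal set.

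Suppose $o$ has $m\ge1$ stable positions, and $r$ events after the last of them. We call $r$ the *tail* of $o$ and put
$$\operatorname{rank}(o):=3m-2+\min(r,2).$$
Observations without stable positions have rank $0$. An observation with fewer stable positions than another always has smaller rank.

We use the following preorders.

- The *trivial* preorder has no tests.
- The tests of $\mathcal{FL}$ are all singletons. Those of $\mathcal A$ are the singletons $\{o\}$ with $\operatorname{rank}(o)\le1$.
- $P\le_{\mathcal{RT}}Q$ if $Q$ matches every observation of $P$. The tests are the sets $\{o'\mid o'\preceq o\}$.
- $P\le_{\mathcal{RT}_k}Q$ if $Q$ matches every observation of $P$ of rank at most $k$. Thus $\mathcal{RT}_0=\mathcal T$, $\mathcal{RT}_1=\mathcal F$, and $\mathcal{RT}_2=\mathcal R$.
- The preorder $\mathcal E$ has the tests of $\mathcal T$ and the *tie tests* $(s,Y,B_1,B_2)$. Here $s$ is a trace, $Y$ is a finite set of events, and $B_1,B_2$ are finite sets of events that may also contain the symbol $-$. A process passes the tie test if after $s$ it can be stable with an acceptance $A\subseteq Y$ such that $A\cup\{-\}$ meets both or neither of $B_1$ and $B_2$.

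Taking $B_1=\{-\}$, the choices $B_2=\{-\}$ and $B_2=\{b\}$ give failures and revivals. So $\mathcal E$ implies $\mathcal R$. Clearly $\mathcal A$ implies $\mathcal E$.

Observations over a finite $\Sigma$ are words over the finite alphabet $\Sigma\cup2^\Sigma\cup\{\bullet\}$. A model is *rational* if for every finite $\Sigma$ there is a relation $\rho$, recognised by a nondeterministic finite transducer, such that for all $P,Q$ over $\Sigma$,
$$P\le Q\iff\rho(FL(P))\subseteq\rho(FL(Q)).$$
In [5] the transducer is required to recognise the given defining relation. We allow any relation that induces the same preorder, so our irrational models have no rational presentation at all. The encoding in [5] must also reflect the prefix order. This can always be arranged by ending each output word with a marker.

### 2.2. Controllers

A *controller* $K$ has countably many states, one of them initial, and each state is either *on* or *off*. Its transitions carry labels $x/y$ from a finite set. The *input* $x$ is an event or $-$, and the *output* $y$ is an event or $\tau$. Transitions from off-states have input $-$.

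The process $K[P]$ has states $(q,s)$, starts in the pair of initial states, and has these transitions:

1. If $q\xrightarrow{-/y}q'$, then $(q,s)\xrightarrow{y}(q',s)$.
2. If $q\xrightarrow{x/y}q'$ and $s\xrightarrow{x}s'$, then $(q,s)\xrightarrow{y}(q',s')$.
3. If $q$ is on and $s\xrightarrow{\tau}s'$, then $(q,s)\xrightarrow{\tau}(q,s')$.

A controller is *simple* if it is finite and no path leaves the on-states and later returns to them. An *off copy* of a process is obtained by making its states off and changing each label $y$ to $-/y$. In a controller, a $\tau$-loop means a loop labelled $-/\tau$.

**Lemma 2.** *Fix a finite set $\Sigma$, and consider processes $P$ over $\Sigma$ up to strong bisimilarity.*

*(a) Each operator, with all arguments but one fixed, acts as $P\mapsto K[P]$ for some controller $K$.*

*(b) For any controllers $K$ and $K'$, the map $P\mapsto K[K'[P]]$ is given by a controller.*

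*(c) If $K$ is simple, then $P\mapsto K[P]$ is a CSP context. So every model is a precongruence for it.*

*Proof.* (a) The controller stores the current operator and the state of the other argument. It is on exactly when $P$ is an active argument. Each operational rule of these operators has at most one premise about $P$, and that premise is positive. The $\tau$-steps of an active argument are passed on and change nothing else, which is rule 3. Every other rule instance becomes a controller transition.

(b) Take pairs $(q,q')$ as states, with a pair on when both components are on. The transitions $-/y$ of $K$ are kept. For an event $x$, a transition $x/y$ of $K$ and a transition $x'/x$ of $K'$ combine into $x'/y$. The transitions $x'/\tau$ of $K'$ are kept when $q$ is on.

(c) Regard the transitions of $K$ as fresh events, forming a set $U$. Let $U_0$ consist of those with input $-$, let $U_\uparrow$ consist of those that go from off to on, and let $U_\downarrow$ consist of those that go from on to off. Let $\Phi$ rename each $x\in\Sigma$ to all transitions with input $x$, and to one further fresh event $z$. Form
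$$RUN_U\ \Theta_{U_\uparrow}\ \big((P[\![\Phi]\!]\mathbin{|||}RUN_{U_0})\ \Theta_{U_\downarrow}\ RUN_U\big),$$
omitting the first throw if the initial state is on. Here $RUN_X$ offers $X$ forever, and $P_1\,\Theta_X\,P_2$ switches from $P_1$ to $P_2$ after an event in $X$.

Put this process in parallel with the graph of $K$, synchronising on $U\cup\{z\}$. Then hide the transitions with output $\tau$, and rename the others to their outputs. The result is bisimilar to $K[P]$. ∎

For a controller state $q$ and a set of events $A$, let $Out_q(A)$ be the set of outputs of those transitions from $q$ whose input is in $A\cup\{-\}$. The next lemma describes what a context can do with an observation.

**Lemma 3.** *Let $p\in FL(K[P])$. There are*

- *an observation $o\in FL(P)$ with $\operatorname{rank}(o)\le\operatorname{rank}(p)$,*
- *a nondecreasing map $g$ from a set $G$ of stable positions of $p$ onto the stable positions of $o$, and*
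- *controller states $q_i$ with $p(i)=Out_{q_i}(o(g(i)))$ for $i\in G$,*

*with the following property. If a process $Q$ has some $o'\preceq o$, then $K[Q]$ has the observation $p'\preceq p$ given by*
$$p'(i)=Out_{q_i}(o'(g(i)))\ \text{ for }i\in G,\qquad p'(i)=p(i)\ \text{ for }i\notin G .$$

*Proof.* Take a path of $K[P]$ that yields $p$. If the last position of $p$ is not stable, cut the path right after its last event, or at its start if it has none.

Each stable position $i$ of $p$ marks a stable state $(q_i,s_i)$ on the path. Let $G$ consist of the $i$ for which $q_i$ is on. For these, $s_i$ is stable. Let $g(i)$ be the number of events that $P$ has performed at that moment. Since $P$ stays in $s_i$ until its next event, the projection of the path to $P$ yields an observation $o$ whose stable positions are the $g(i)$, with the acceptances of the $s_i$. Clearly $p(i)=Out_{q_i}(o(g(i)))$.

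The observation $o$ has at most as many stable positions as $p$. Suppose it has equally many, and at least one. Then the last marked state gives the last stable position of both. If the tail of $p$ is $0$ or $1$, it equals the number of transitions after that state, so the tail of $o$ is no greater. In all cases $\operatorname{rank}(o)\le\operatorname{rank}(p)$.

Now run a path of $Q$ that yields $o'$ against the same sequence of controller transitions. If position $j$ of $o$ is stable, $Q$ performs its $\tau$-steps for that position at the first marked $q_i$ with $g(i)=j$. Otherwise it performs them just before its next event is read, and that event is not read from a marked state. In both cases the controller is on.

For $i\in G$, the process $Q$ is then in a stable state with acceptance $o'(g(i))\subseteq o(g(i))$. Since $\tau\notin Out_{q_i}(o(g(i)))$, the combined state is stable, and its acceptance is $p'(i)$. For the other stable positions, $q_i$ is off and the state of $Q$ is irrelevant. So $K[Q]$ has $p'$. ∎

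For a test $T$, let $Gen(T)$ be the preorder in which $P\le Q$ if, for every controller $K$, the process $K[Q]$ passes $T$ whenever $K[P]$ does.

**Lemma 4.** *The preorders $\mathcal{FL}$, $\mathcal A$, $\mathcal{RT}$, $\mathcal{RT}_k$, $\mathcal E$, and $Gen(T)$ are models. Any intersection of models is a model.*

*Proof.* By Lemma 2(a), it suffices to show that controllers preserve each preorder. For the first four, this is immediate from Lemma 3.

For $\mathcal E$, let $P\le_{\mathcal E}Q$. Traces are handled as for $\mathcal{RT}_0$. Suppose $K[P]$ passes $(s,Y,B_1,B_2)$ through an observation $p$ of rank $1$, and apply Lemma 3. If $G$ is empty, then $o$ has rank $0$, so $Q$ has $o$ and $K[Q]$ has $p$.

Otherwise $o$ has rank $1$. Let $s'$ be its trace, $A$ its final acceptance, and $q$ the marked controller state. For $\nu=1,2$, let $B'_\nu$ consist of the inputs of those transitions from $q$ whose output is in $B_\nu$, together with $-$ if $-\in B_\nu$. For $A'\subseteq A$, the set $Out_q(A')\cup\{-\}$ meets $B_\nu$ exactly when $A'\cup\{-\}$ meets $B'_\nu$. So $P$ passes $(s',A,B'_1,B'_2)$. Hence $Q$ passes it through some $o'\preceq o$, and the corresponding $p'$ passes the original test.

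Lemma 3 with $o'=o$ gives $FL(K[P])=\bigcup_{o\in FL(P)}FL(K[P_o])$. So $Gen(T)$ is induced by the tests $\{o\mid K[P_o]\text{ passes }T\}$, one for each $K$. Controllers preserve it by Lemma 2(b).

Finally, an intersection of models is induced by the union of their sets of tests. ∎

## 3. Amplifying a Single Difference

In this section, $\le$ is an arbitrary model. We show that if it ignores one observation of some rank, then all observations of higher rank are redundant in it. The arguments rest on the following consequence of Lemmas 1 and 2(c):
$$\text{If }N_1\le N_2,\ K\text{ is simple, and }FL(K[N_2])\subseteq Cl(Q),\text{ then }FL(K[N_1])\subseteq Cl(Q).\tag{2}$$

A *witness* is a triple $(N_1,N_2,t)$ such that $N_1\le N_2$, the process $N_1$ has the observation $t$, and $N_2$ does not match $t$. Its rank is that of $t$. The model fails to imply $\mathcal{RT}_k$ exactly when it has a witness of rank at most $k$. Below, $\Sigma$ is a finite set that contains the events of all given processes.

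**Lemma 5.** *A model that does not imply $\mathcal T$ is trivial.*

*Proof.* Let $N_1\le N_2$, and let $s$ be a trace of $N_1$ but not of $N_2$. Given $o$, let $K$ read $s$ with output $\tau$ along a chain of on-states with $\tau$-loops. The last transition of the chain enters an off copy of $P_o$. Then $K[N_1]$ has $o$, while $K[N_2]$ has only $\langle\bullet\rangle$. By (2), $o\in Cl(Q)$ for every $Q$. ∎

The next lemma is the main construction. Its controller makes the stable states of an arbitrary observation depend on those of the witness.

**Lemma 6.** *Let $(N_1,N_2,t)$ be a witness of rank $k\ge1$. Let $o$ be an observation with $\operatorname{rank}(o)\ge k$, and assume $\operatorname{rank}(o)>k$ if the tail of $t$ is $1$. Then there is a simple controller $K$ such that $K[N_1]$ has $o$, and every observation of $K[N_2]$ is a part of $o$ of smaller rank than $o$.*

*Proof.* Let $t=\langle Y_0,c_1,\dots,c_l,Y_l\rangle$ have the stable positions $j_1<\dots<j_h$. Let $o=\langle A_0,a_1,\dots,a_n,A_n\rangle$ have the stable positions $i_1<\dots<i_m$. The assumption on ranks gives $m\ge h$, and also $n>i_h$ if $l>j_h$.

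The controller is a chain of on-states followed by an off copy of $P_o$. The chain reads the events of $t$ in order and outputs those of $o$ in order. It contains $h$ states called *stations*. At station $\nu$, it has read $j_\nu$ events and output $i_\nu$ events. The transitions are as follows.

- On the way to a station, the chain first reads the events still needed, by transitions $c/\tau$. It then outputs the events still needed, by transitions $-/a$.
- If $j_\nu<l$, the chain leaves station $\nu$ by the transition $c_{j_\nu+1}/a_{i_\nu+1}$.
- If $j_h<l$, then after leaving the last station the chain reads any remaining events of $t$, by transitions $c/\tau$. The transition that reads $c_l$ enters state $i_h+1$ of the off copy.
- If $j_h=l$ and $i_h<n$, the last station has a transition $-/a_{i_h+1}$ to state $i_h+1$ of the off copy.
- Every state of the chain that is not a station has a $\tau$-loop.
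- Station $\nu$ has transitions to $\bot$ labelled $-/b$ for each $b\in A_{i_\nu}$, and $c/\tau$ for each $c\in\Sigma\setminus Y_{j_\nu}$.

Let $N$ be $N_1$ or $N_2$. Within the chain, $K[N]$ can be stable only at stations. It is stable at station $\nu$ exactly when $N$ is stable with an acceptance included in $Y_{j_\nu}$, and its acceptance is then $A_{i_\nu}$. It follows that every observation of $K[N]$ is a part of $o$. It also follows that $K[N_1]$ has $o$.

Let $x\in FL(K[N_2])$. If $x$ is not stable at all of $i_1,\dots,i_h$, it has fewer stable positions than $o$, and hence smaller rank.

Otherwise, the path for $x$ is stable at every station and leaves each station from that stable state. Since $N_2$ does not match $t$, we must have $j_h<l$, and the path does not reach state $i_h+1$ of the off copy. So $x$ has $h$ stable positions and tail at most $1$, which gives $\operatorname{rank}(x)\le3h-1$. If the tail of $t$ is $1$, then $3h-1=k<\operatorname{rank}(o)$. If it is greater, then $3h-1<k\le\operatorname{rank}(o)$. ∎

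**Theorem 7.** *If a model does not imply $\mathcal{RT}_k$, then $P\le Q$ holds whenever $Cl(Q)$ contains all observations of $P$ of rank at most $k$. If a model does not imply $\mathcal{RT}_3$, then $\mathcal A$ implies it.*

*Proof.* By Lemma 5, we may assume that there is a witness whose rank is between $1$ and $k$. Let $o\in FL(P)$ have rank greater than $k$. Its parts are in $FL(P)$, so by induction on rank, those of smaller rank are in $Cl(Q)$. Lemma 6 and (2) give $o\in Cl(Q)$.

When $k=3$, Lemma 6 applies also to observations of rank $3$, because a witness of rank $3$ has tail at least $2$. Furthermore, each observation of $P$ of rank $2$ is a part of an observation of $P$ of rank $1$. So it suffices that $Cl(Q)$ contains the observations of $P$ of rank at most $1$. This holds if $P\le_{\mathcal A}Q$. ∎

## 4. When Ties Are Not Observable

In this section we find all models that do not imply $\mathcal E$. We first show that they are the models below $\mathcal{RT}$, and then list them.

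The first lemma amplifies one ignored tie test into a rule that unites acceptances anywhere in an observation.

**Lemma 8.** *Assume that the model $\le$ does not imply $\mathcal E$. Let $x,y\in Cl(Q)$ be stable at position $i$ and identical before it, including the event that leads to it. Let $z$ be $x$ with $x(i)$ replaced by $x(i)\cup y(i)$. Then $z\in Cl(Q)$.*

*Proof.* By Lemma 5, we may assume that the model implies $\mathcal T$. So there are $N_1\le N_2$ and a tie test $(s,Y,B_1,B_2)$ that $N_1$ passes, through an acceptance $A$, and $N_2$ fails.

If $A\cup\{-\}$ meets neither $B_1$ nor $B_2$, then $N_2$ has no stable acceptance included in $A$ after $s$. In that case we replace the test by $(s,A,\{-\},\{-\})$. So we may assume that $A\cup\{-\}$ meets both sets.

Let $K$ be an off copy of $P_x$ in which state $i$ is replaced by a chain of on-states. The chain reads $s$ by transitions $c/\tau$ and ends in a state $q$. Its other states have $\tau$-loops. The transitions from $q$ are:

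- $c/\tau$ to $\bot$, for each $c\in\Sigma\setminus Y$;
- $u/b$ to $\bot$, for each $u\in B_1$ and $b\in x(i)$;
- $u/b$ to $\bot$, for each $u\in B_2$ and $b\in y(i)$;
- $u/a$ to state $i+1$, for each $u\in B_1$, if $x$ continues from position $i$ with the event $a$.

This controller is simple. The process $K[N_1]$ can be stable at $q$ with acceptance $x(i)\cup y(i)$ and then continue as $x$ does. So it has $z$.

If $K[N_2]$ is stable at $q$, then $N_2$ is stable with an acceptance $A'\subseteq Y$. Since $N_2$ fails the test, $A'\cup\{-\}$ meets exactly one of $B_1$ and $B_2$. An observation that records this state is a part of $x$ in the first case, and a part of $y$ in the second.

An observation that records no stable state at $q$ is a part of $y$ if it uses a transition of the third kind, and a part of $x$ otherwise. Thus $FL(K[N_2])\subseteq Cl(Q)$, and (2) gives the claim. ∎

**Theorem 9.** *A model is implied by $\mathcal{RT}$ if and only if it does not imply $\mathcal E$.*

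*Proof.* We have
$$P_{\langle\{a,b\}\rangle}\le_{\mathcal{RT}}P_{\langle\{a\}\rangle}\sqcap P_{\langle\{b\}\rangle},\tag{3}$$
but only the left side passes the tie test $(\varepsilon,\{a,b\},\{a\},\{b\})$. So no model implied by $\mathcal{RT}$ implies $\mathcal E$.

Conversely, assume that the model does not imply $\mathcal E$, and let $P\le_{\mathcal{RT}}Q$. We prove that each $o\in FL(P)$ is in $Cl(Q)$, by induction on the number $n$ of its events.

Take any $o'\in FL(Q)$ with $o'\preceq o$. There is at least one. Let $o'[i]$ agree with $o$ at positions less than $i$, and with $o'$ elsewhere. Then $o'[0]=o'\in Cl(Q)$.

Suppose that $i<n$ and $o'[i]\in Cl(Q)$. If position $i$ is not stable, then $o'[i+1]=o'[i]$. If it is stable, apply Lemma 8 with $x=o'[i]$ and with $y$ the truncation of $o$ at position $i$, which is in $Cl(Q)$ by induction. This gives $o'[i+1]\in Cl(Q)$. Hence $o'[n]\in Cl(Q)$.

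If $o(n)$ is $\bullet$ or empty, then $o'[n]=o$. Otherwise, for each $b\in o(n)$, the process $P$ has $o$ extended by $b,\bullet$. Since $Q$ matches this extension, it has some $o'_b\preceq o$ with $b\in o'_b(n)$. All the $o'_b[n]$ are in $Cl(Q)$. Repeated use of Lemma 8 at position $n$ unites them into $o$. ∎

**Theorem 10.** *The models implied by $\mathcal{RT}$ are, in strictly increasing order of strength,*
$$\text{the trivial model},\quad\mathcal{RT}_0,\quad\mathcal{RT}_1,\quad\mathcal{RT}_2,\quad\mathcal{RT}_3,\quad\dots,\quad\mathcal{RT}.$$

*Proof.* Let $\le$ be a model implied by $\mathcal{RT}$ that is neither trivial nor $\mathcal{RT}$. Let $k$ be least such that it does not imply $\mathcal{RT}_k$. By Lemma 5, $k\ge1$. The model implies $\mathcal{RT}_{k-1}$ and has a witness $(N_1,N_2,t)$ of rank exactly $k$. We show that $\mathcal{RT}_{k-1}$ implies it.

Let $P\le_{\mathcal{RT}_{k-1}}Q$. Let $Q^*$ be the internal choice of all $P_x$, where $x\in Cl(Q)$ is over $\Sigma$. By Lemma 1, $Q^*\le Q$, and $Q^*$ has exactly the members of $Cl(Q)$ that are over $\Sigma$. Because $\mathcal{RT}$ implies $\le$,
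$$\text{if $Q^*$ matches every observation of a process $R$, then }R\le Q.\tag{4}$$
So it suffices to prove that $Q^*$ matches every $o\in FL(P)$. We use induction on rank. Observations of rank less than $k$ are matched by $Q$, and hence by $Q^*$.

Suppose Lemma 6 applies to $o$, and let $K$ be its controller. By induction, $Q^*$ matches all observations of $K[N_2]$. By (4), $K[N_1]\le K[N_2]\le Q$. So $o\in Cl(Q)$, and $Q^*$ has $o$.

The case remains where $o$ has rank $k$ and both $o$ and $t$ have tail $1$. Write $o=\langle u,A,b,\bullet\rangle$, where $u$ stands for an initial segment. The observation $\langle u,A\rangle$ has rank $k-1$, so $Q$ has some $\langle u',A'\rangle\preceq\langle u,A\rangle$.

Build $K$ as in Lemma 6, with one change. At the last station, replace the transitions $-/b'$ to $\bot$ by transitions to $\bot$ labelled $-/b'$ for $b'\in A'$, and $c_l/b'$ for $b'\in A$. A stable state of $K[N]$ at this station now has acceptance $A$ if $N$ offers $c_l$, and $A'$ if it does not. So $K[N_1]$ still has $o$.

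Let $x\in FL(K[N_2])$. Suppose $x$ records a stable state at the last station in which $N_2$ does not offer $c_l$. Then $x$ ends there or after one more event from $A'$. So $Q$ matches $x$ through a part of $\langle u',A'\rangle$.

Otherwise $x$ is a part of $o$. It cannot be stable at all stations, because then $N_2$ would match $t$. So its rank is less than $k$, and again $Q$ matches it. By (4), $o\in Cl(Q)$ as before. This proves that $\le$ is $\mathcal{RT}_{k-1}$.

It remains to separate the listed models. Clearly $\mathcal{RT}_0$ is not trivial. For $m\ge1$, let $u$ consist of $m-1$ repetitions of $\{a\},a$, and put
$$o_{3m-2}=\langle u,\emptyset\rangle,\qquad o_{3m-1}=\langle u,\{a\},a,\bullet\rangle,\qquad o_{3m}=\langle u,\{a\},a,\bullet,a,\bullet\rangle .$$
For $3m-2\le k\le3m$, let $Q_k$ be the internal choice of the processes $P_x$, where $x$ ranges over the parts of $o_k$ with fewer than $m$ stable positions. If $k>3m-2$, add $P_{o_{k-1}}$ to the choice.

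Then $Q_k$ matches every part of $o_k$ of rank less than $k$. It does not match $o_k$, since each branch has too few stable states or lacks the trace of $o_k$. So $P_{o_k}\le Q_k$ holds in $\mathcal{RT}_{k-1}$ but not in $\mathcal{RT}_k$. ∎

The following corollary contains Roscoe's theorem and adds the next level.

**Corollary 11.** *Every model other than the trivial one, $\mathcal T$, $\mathcal F$, and $\mathcal R$ implies $\mathcal{RT}_3$ or $\mathcal E$. These two are incomparable, and they are the only immediate successors of $\mathcal R$.*

*Proof.* The first claim follows from Theorems 9 and 10. By Theorem 9, $\mathcal{RT}_3$ does not imply $\mathcal E$. We have $P_{o_3}\le_{\mathcal A}Q_3$, so $\mathcal A$ does not imply $\mathcal{RT}_3$, and therefore neither does $\mathcal E$. Both models imply $\mathcal R$. Being incomparable, both are strictly stronger than $\mathcal R$. By the first claim, they are exactly the minimal such models. ∎

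## 5. When Refusal Testing Is Not Implied

In this section we prove the conjecture for all models that do not imply $\mathcal{RT}$. Theorem 7 bounds the number of stable positions that matter in such a model. We must also show that a model cannot treat the stretches between these positions in a complicated way.

Fix a finite $\Sigma$ and fresh events $d_1,d_2,\dots$. Let $o$ be an observation over $\Sigma$. Call an event of $o$ *free* if it directly follows a $\bullet$. Let $w_1,\dots,w_r\in\Sigma^+$ be the maximal runs of consecutive free events. The *skeleton* $\hat o$ is obtained by replacing each run $w_j$, together with the symbols $\bullet$ inside it, by $d_j$. Only finitely many skeletons have a given number of stable positions.

Let $\sigma=(w_1,\dots,w_r)$ be any tuple of nonempty words over $\Sigma$. If the $d_j$ occur in an observation $x$ only as free events, let $x\sigma$ be the result of replacing each $d_j$ by $w_j$, with $\bullet$ between its letters. For the tuple taken from $o$, we have $\hat o\sigma=o$.

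Let $Var(\hat o)$ be the finite set of observations obtained as follows. Truncate $\hat o$ at some position. If that position is stable, optionally append $b,\bullet$ with $b\in\Sigma$. Then replace each acceptance by $\bullet$ or by a subset of $\Sigma$.

We define a simple controller $C=C_{\hat o,\sigma}$, all of whose states are on. It has a state for each position of $\hat o$, and a state $\bot$ with a $\tau$-loop.

- A stable position has a transition $b/b$ to $\bot$ for each $b\in\Sigma$. If it is followed by an event $a$, it also has a transition $a/a$ to the next position.
- Every other position has a $\tau$-loop. If it is followed by $d_j$, a chain leads to the next position. The chain reads $w_j$, with output $d_j$ on its last transition and $\tau$ on the others. Its inner states have $\tau$-loops.

At a stable position of $\hat o$, the process $C[N]$ has the same stability and acceptance as $N$. Everywhere else it is unstable. Hence, for every $N$ over $\Sigma$,
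$$FL(C[N])=\{x\in Var(\hat o)\mid x\sigma\in FL(N)\}.\tag{5}$$

**Lemma 12.** *Let $Q$ be over $\Sigma$, let $o=\hat o\sigma$, and let $C=C_{\hat o,\sigma}$. In every model, $o\in Cl(Q)$ if and only if $\hat o\in Cl(C[Q])$.*

*Proof.* If $P_o\le Q$, then $C[P_o]\le C[Q]$, and $C[P_o]$ has $\hat o$ by (5).

For the converse, define a simple controller $D$, all of whose states are on. Its initial state has a loop $b/b$ for each $b\in\Sigma$. For each $j$, a cycle through the initial state outputs $w_j$. The first transition of the cycle has input $d_j$, and the others have input $-$. The inner states of the cycles have $\tau$-loops.

By (5), $C[Q]$ never offers any $d_j$ in a stable state. So every observation of $D[C[Q]]$ is a truncation of $x\sigma$ for some $x\in FL(C[Q])$. By (5) again, $FL(D[C[Q]])\subseteq FL(Q)$. On the other hand, $D[P_{\hat o}]$ has $o$. If $P_{\hat o}\le C[Q]$, then (2) gives $o\in Cl(Q)$. ∎

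**Theorem 13.** *Every model that is not strictly stronger than $\mathcal{RT}$ is rational.*

*Proof.* The model $\mathcal{RT}$ is rational: over $\Sigma$, a transducer may replace each acceptance by any superset within $\Sigma$. Any other model in question fails to imply some $\mathcal{RT}_k$.

Fix $\Sigma$. Consider all triples $(\hat o,X,\sigma)$ in which $\hat o$ is a skeleton with at most $k$ stable positions, $X=Var(\hat o)\cap Cl(R)$ for some process $R$, and $\sigma$ is a tuple of the right length. With each triple associate the test
$$T(\hat o,X,\sigma):=\{x\sigma\mid x\in Var(\hat o)\setminus X\}.$$
By (5) and Lemma 1, a process $N$ over $\Sigma$ fails this test exactly when $C_{\hat o,\sigma}[N]\le R$. So if $P\le Q$, then $P$ fails every such test that $Q$ fails.

Conversely, suppose that $P$ fails every such test that $Q$ fails. Let $o=\hat o\sigma\in FL(P)$ have rank at most $k$, and put $C=C_{\hat o,\sigma}$ and $R=C[Q]$. The process $Q$ fails the corresponding test, and hence so does $P$. Thus $\hat o\in FL(C[P])\subseteq Cl(C[Q])$. Lemma 12 gives $o\in Cl(Q)$, and Theorem 7 gives $P\le Q$.

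So these tests induce the model on processes over $\Sigma$. There are only finitely many pairs $(\hat o,X)$. Treat each pair as one letter, and encode a test by the word $(\hat o,X)\,w_1\#\cdots\#w_r\dashv$, where $\dashv$ is an end marker.

A finite transducer relates each observation to the codes of the tests that contain it. It guesses $(\hat o,X)$ and $x\in Var(\hat o)\setminus X$, and outputs the first letter. It checks that the input has the form $x\sigma$, while copying the words $w_j$ to the output. Finally, it outputs arbitrary nonempty words for those $d_j$ that do not occur in $x$, and the end marker. ∎

## 6. When Refusal Testing Is Implied

In this section we refute the conjecture. We construct inequations $V_n\le U_n$, for $n\ge2$, any subset of which can hold while the others fail.

The $n$th inequation compares one execution with $n$ variants of it. Each variant withdraws an offer at $n$ positions, and the positions of different variants interleave. A context cannot turn $k$ variants into fewer without leaving some of them indistinguishable. Nor can it increase how often their positions alternate. The first fact will prevent amplification to smaller $n$, and the second to larger $n$.

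Fix events $a$ and $b$. For $Z\subseteq\{0,\dots,n^2-1\}$, let
$$e_n(Z):=\langle A_0,a,A_1,a,\dots,A_{n^2-1},a,\bullet,a,\bullet\rangle,\qquad A_i=\begin{cases}\{a\}&\text{if }i\in Z,\\ \{a,b\}&\text{otherwise.}\end{cases}$$
Let $v_n$ be $e_n(\emptyset)$ without its final $a,\bullet$. The *$n$-classes* are the sets
$$Z_{n,j}:=\{i\mid0\le i<n^2,\ i\equiv j\pmod n\},\qquad 0\le j<n .$$
Define the finite-state processes
$$V_n:=P_{e_n(\emptyset)},\qquad U_n:=P_{v_n}\sqcap P_{e_n(Z_{n,0})}\sqcap\dots\sqcap P_{e_n(Z_{n,n-1})}.$$

Every observation $o$ of $V_n$ is of one of two kinds.

- It may be a part of $v_n$. Then $U_n$ has it.
- Otherwise it is $e_n(\emptyset)$ with some acceptances replaced by $\bullet$. For each $j$, let $o_j$ be $o$ with the acceptance $\{a\}$ at its stable positions in $Z_{n,j}$. Then $o_j\preceq o$, and $U_n$ has $o_j$.

This shows that $V_n\le_{\mathcal{RT}}U_n$. An observation of the second kind with rank at most $1$ has no stable positions, so also $V_n\le_{\mathcal A}U_n$.

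Consider the observations $p$ whose trace is $a^{n^2+1}$ and whose stable positions are exactly $0,\dots,n^2-1$. For these, put
$$Z(p):=\{i<n^2\mid b\notin p(i)\}.$$
Let $T_n$ be the test consisting of all such $p$ for which $Z(p)$ is not an $n$-class. Then $V_n$ passes $T_n$, and $U_n$ does not.

**Lemma 14.** *Let $k,n\ge2$. Then $V_k\le U_k$ holds in $Gen(T_n)$ if and only if $k\ne n$.*

*Proof.* For $k=n$, the inequation fails, as is shown by the controller that passes $a$ and $b$ on unchanged.

Now suppose that the inequation fails. Then for some $K$, the process $K[V_k]$ has an observation $p\in T_n$, while $K[U_k]$ does not pass $T_n$. We prove that $k=n$.

Apply Lemma 3 to $p$, obtaining $o\in FL(V_k)$ and the nondecreasing map $g$. If $U_k$ had $o$, then $K[U_k]$ would have $p$. So $o$ is of the second kind above, and $U_k$ has $o_0,\dots,o_{k-1}$.

By Lemma 3, $K[U_k]$ has observations $p_0,\dots,p_{k-1}\preceq p$, where $p_j$ differs from $p$ only at positions in $g^{-1}(Z_{k,j})$. Hence
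$$Z(p_j)=Z(p)\cup D_j,\qquad\text{where } D_j\subseteq g^{-1}(Z_{k,j})\setminus Z(p).$$
The sets $D_j$ are pairwise disjoint.

No $p_j$ is in $T_n$, so each $Z(p_j)$ is an $n$-class. Since $Z(p)$ is not one, no $D_j$ is empty. Therefore the $Z(p_j)$ are $k$ distinct $n$-classes, and $k\le n$.

Distinct $n$-classes are disjoint, so $Z(p)=\emptyset$. Thus $D_0$ and $D_1$ are themselves distinct $n$-classes. Between any two elements of $D_0$ lies an element of $D_1$. The map $g$ is nondecreasing, and it sends $D_0$ and $D_1$ into the disjoint sets $Z_{k,0}$ and $Z_{k,1}$. So $g$ is injective on $D_0$. This gives $n=|D_0|\le|Z_{k,0}|=k$. ∎

For $S\subseteq\{2,3,\dots\}$, let $\mathcal M_S$ be the intersection of $\mathcal{RT}$, $\mathcal A$, and all $Gen(T_n)$ with $n\in S$. It is a model by Lemma 4. Lemma 14 and the remarks before it give
$$V_n\le_{\mathcal M_S}U_n\iff n\notin S.\tag{6}$$

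**Theorem 15.** *The model $\mathcal M_S$ implies $\mathcal M_{S'}$ if and only if $S'\subseteq S$. Distinct sets give models that differ on finite-state processes over $\{a,b\}$. Altogether there are exactly $2^{\aleph_0}$ models.*

*Proof.* If $S'\subseteq S$, the implication holds by definition. If $n\in S'\setminus S$, then by (6) the pair $(V_n,U_n)$ refutes it. This proves the first two claims and the lower bound.

The sets $FL(C[Q])$ in (5) are finite. So by Lemmas 1 and 12, a model is determined by the pairs $(x,FL(R))$ such that $FL(R)$ is finite and $x\in Cl(R)$. There are only countably many candidates for such pairs, which gives the upper bound. ∎

**Theorem 16.** *All but countably many of the models $\mathcal M_S$ are irrational. If $S$ is undecidable, then refinement in $\mathcal M_S$ between finite-state processes over $\{a,b\}$ is undecidable, and $\mathcal M_S$ is irrational.*

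*Proof.* There are countably many finite transducers, and each induces one preorder on the processes over $\{a,b\}$. So the first claim follows from Theorem 15.

The processes $V_n$ and $U_n$ are computable from $n$. By (6), a decision procedure for refinement would decide $S$.

In a rational model, refinement between finite-state processes over a fixed alphabet is decidable. Indeed, $FL(P)$ and $FL(Q)$ are effectively regular. So are their images under a finite transducer [1], and inclusion of regular languages is decidable. ∎

For example, the halting problem gives a specific counterexample to the conjecture. For this model, no effective construction can reduce finite-state refinement to finite-state trace refinement, with or without priority. So the reduction of [5] cannot be extended to all models.

Undecidability is not the only obstacle. For a fixed transducer, the inclusion test in the proof uses space polynomial in $n$. Hence $\mathcal M_S$ is also irrational for every decidable $S$ whose membership problem cannot be solved in space polynomial in $n$.

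## 7. Conclusion

Every finite observational model of CSP belongs to exactly one row of the table.

| implies | does not imply | models in the region | rational | theorems |
|---|---|---|---|---|
| | $\mathcal E$ | exactly the trivial model, $\mathcal{RT}_0,\mathcal{RT}_1,\dots$, and $\mathcal{RT}$ | all | 9, 10, 13 |
| $\mathcal E$ | $\mathcal{RT}_3$ | exactly the models from $\mathcal E$ to $\mathcal A$ | all | 7, 13 |
| $\mathcal E$, $\mathcal{RT}_3$ | $\mathcal{RT}$ | each is determined by observations of bounded rank | all | 7, 13 |
| $\mathcal E$, $\mathcal{RT}$ | | continuum many, including all $\mathcal M_S$ | not all | 15, 16 |

The first row is easy to recognise. By Theorem 9, a model belongs to it exactly when it satisfies (3), that is, when
$$(a\to\mathbf{div})\sqcap(b\to\mathbf{div})\ \sqsubseteq\ (a\to\mathbf{div})\mathbin{\Box}(b\to\mathbf{div}).$$
This one law forces a model onto the chain that runs through traces, stable failures, and revivals. In the last row, by contrast, no countable list can contain all models, even over two events.

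We have not listed the individual models in the two middle rows. We have also not treated termination, or models that observe divergence or infinite traces. Each of our irrational models is built from infinitely many tests $T_n$. Whether $Gen(T)$ can be irrational for a single regular test $T$ remains open.
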